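\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\HH}{\mathrm{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{On generalized hexagons containing a known subhexagon of order $2$, $3$ or $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bishnoi and De Bruyn showed by computer that a generalized hexagon containing $\HH(q)$ or
$\HH(q)^D$, $q\le 4$, as a full subgeometry is finite, and that $\HH(2)$ and $\HH(4)$ are
never proper full subhexagons. We replace all computations of their paper by elementary
arguments. For $\HH(4)^D$ alone we quote, as they do, a computer-assisted theorem of
Bishnoi and Ihringer.
\end{abstract}

\noindent {\small \textbf{MSC2020:} 51E12, 05B25}

\section{Introduction}

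Tits asked whether a thick generalized polygon with finite lines has to be finite
\cite[Appendix E, Problem 5]{VM}. The answer is yes for quadrangles with at most five
points per line, by work of Cameron, Brouwer, Kantor and Cherlin (see \cite{Ch}). For
hexagons, Bishnoi and De Bruyn \cite{BD1,BD2} obtained an answer in the presence of a
small split Cayley hexagon $\HH(q)$ or of its dual $\HH(q)^D$. We give a new proof of
their result.

\begin{thm}[\cite{BD2}]\label{thm:main}
Let $\m S$ be a generalized hexagon with a full subgeometry $\m H$ isomorphic to $\HH(q)$
or $\HH(q)^D$, where $q\in\{2,3,4\}$. Then:
\begin{enumerate}[$(1)$]
\item $\m S$ is finite;
\item $\m S=\m H$ whenever $\m H$ is isomorphic to $\HH(2)$ or $\HH(4)$.
\end{enumerate}
\end{thm}

The proof in \cite{BD2}, the only one of the whole theorem that we know of, builds
computer models of $\HH(2)$, $\HH(2)^D$, $\HH(3)$ and $\HH(4)$, lists certain hyperplanes
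by exact cover searches, and tests their intersections. We treat these four hexagons by
hand. This takes more room than describing the searches, but it can be checked in full by
reading. In particular, part (2) no longer depends on a computer. For the fifth hexagon we
have no simplification, and like \cite{BD2} we use the following computer-assisted result.
It is needed only for part (1) with $\m H\cong\HH(4)^D$.

\begin{thm}[Bishnoi and Ihringer \cite{BI}]\label{thm:BI}
No set of points of $\HH(4)^D$ meets every line exactly once.
\end{thm}

From \cite{DB,BD2} we take the idea of studying the hyperplanes that points of $\m S$
induce on $\m H$. In Section \ref{sec:hyp} we show that an infinite $\m S$ yields
partitions into ovoids, and that a finite $\m S\neq\m H$ yields an evenly distributed
ovoid of the geometry opposite a point. The latter comes from equality in the bound of
Haemers and Roos \cite{HR}. In Section \ref{sec:ov} we exclude these configurations, mainly
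by one character sum and one rank count modulo $2$. No lemma of \cite{BD2} is used.

\section{Basic definitions and properties}\label{sec:def}

The general facts in this section can be found in \cite{VM}. A \emph{generalized hexagon}
is a point-line geometry with an incidence graph of diameter $6$ and girth $12$. We measure
distances $\dist$ in the collinearity graph, write $\Gamma_i(p)$ for the set of points at
distance $i$ from $p$, and call points at distance $3$ \emph{opposite}. Every line has a
unique point nearest to a given point, and points at distance $2$ have a unique common
neighbour. A subhexagon is \emph{full} if it contains all points of each of its lines. Its
distances agree with those of the ambient hexagon. A hexagon with a full subhexagon of
order $(q,q)$, $q\ge2$, is thick, so it has an order $(q,T)$: there are $q+1$ points on
each line and $T+1$ lines on each point, where $T$ may be infinite.

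A \emph{$1$-ovoid} is a set of points meeting every line once. In a hexagon of order
$(q,q)$ it has $q^4+q^2+1$ points. An \emph{ovoid of $\Gamma_3(p)$} is a subset of
$\Gamma_3(p)$ meeting every line at distance $2$ from $p$ once.

The points of $\HH(q)$ are those of the quadric $X_0X_4+X_1X_5+X_2X_6=X_3^2$. Its lines
are the lines of the quadric whose Grassmann coordinates satisfy
\[ p_{12}=p_{34},\quad p_{54}=p_{32},\quad p_{20}=p_{35},\quad
   p_{65}=p_{30},\quad p_{01}=p_{36},\quad p_{46}=p_{31}. \]
Two points are opposite exactly when they are not orthogonal, and
$\pi_g=\{g\}\cup\Gamma_1(g)$ is a plane for each point $g$. The hexagon is
flag-transitive, and $\HH(3)\cong\HH(3)^D$. For $q$ even, deleting $X_3$ identifies the
points with those of $\mathrm{PG}(5,q)$, and orthogonality is given by a symplectic form.

Put $[x,y]=x_1y_2-x_2y_1$ for $x,y\in\F_q^2$. We write vectors as $(X_0;x,z,y;X_4)$, where
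$x=(X_5,X_6)$, $z=X_3$ and $y=(X_2,-X_1)$. Let $p=(0;0,0,0;1)$ and $\Omega=\Gamma_3(p)$.
The $q^5$ points of $\Omega$ are
\[ g=(x,z,y):=(1;\,x,z,y;\,z^2+[x,y]). \]
Substitution in the six equations shows that the $q+1$ shortest paths $g,m,a,p$ are given by
\begin{equation}\label{eq:path}
 m=(0;\,v,\,[x,v],\,[x,v]x-zv;\,[v,y]+z[x,v]),\qquad a=(0;\,0,0,v;\,[x,v]),
\end{equation}
where $v\in\F_q^2\setminus\{0\}$ is taken up to scalars. We call $v$ the \emph{direction}
and $m$ the \emph{end} of the line $gm$. The following is read off from \eqref{eq:path}.

\begin{lem}\label{lem:model}
\begin{enumerate}[$(1)$]
\item The line of direction $v$ through $(x,z,y)$ meets $\Omega$ in the points
$(x,z,y)+t\,(v,\,[x,v],\,[x,v]x-zv)$, $t\in\F_q$. We call this set a line of $\Omega$.
\item The lines of direction $v$ through $(x,z,y+tv)$, $t\in\F_q$, have the same end.
\item The lines of direction $v$ through $(x,z+t,y+2tx)$, $t\in\F_q$, have the ends
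$m-ta$. These form a line together with the neighbour $a$ of $p$.
\end{enumerate}
\end{lem}

An ovoid of $\Omega$ has $q^4$ points. We call it \emph{balanced} if it has exactly $q$
points in each \emph{fibre} $\{(x,z,y): y\in\F_q^2\}$.

\section{Induced hyperplanes}\label{sec:hyp}

Let $\m H$ be a full subhexagon of order $(q,q)$, $q\geq 2$, of a hexagon $\m S$ of order
$(q,T)$. The sets $\Gamma_i$ are taken in $\m H$. For a point $e$ outside $\m H$, let
$H_e$ be the set of points of $\m H$ not opposite $e$.

\begin{lem}\label{lem:induced}
If $e$ has no neighbour in $\m H$, then $H_e$ is a $1$-ovoid. Otherwise $e$ has a unique
neighbour $p$ in $\m H$, and $H_e\cap\Gamma_3(p)$ is an ovoid of $\Gamma_3(p)$.
\end{lem}
\begin{proof}
A common neighbour of two points of $\m H$ lies in $\m H$, which gives uniqueness. A line
of $\m H$ without neighbours of $e$ has exactly one point in $H_e$. If $e$ has the
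neighbour $p$, then $\Gamma_1(p)\subseteq H_e$, so the lines at distance $1$ from $p$ show
that $H_e$ misses $\Gamma_2(p)$. Both claims follow.
\end{proof}

\begin{lem}\label{lem:infinite}
If $\m S$ is infinite, then:
\begin{enumerate}[$(1)$]
\item the points of $\m H$ can be partitioned into $q+1$ $1$-ovoids;
\item there are a point $p$, an ovoid $O'$ of $\Gamma_3(p)$ and $q$ $1$-ovoids through $p$
such that each point of $\Gamma_3(p)$ lies in exactly one of these $q+1$ sets.
\end{enumerate}
\end{lem}
\begin{proof}
Let $e\notin\m H$. A neighbour of $e$ within distance $1$ of $\m H$ lies on a line joining
$e$ to $\m H$, or is the common neighbour of $e$ and a point of $\m H$ at distance $2$.
There are finitely many such neighbours, and $T$ is infinite. So $e$ is on a line $L$ whose
other points have no neighbour in $\m H$. Each point of $\m H$ not collinear with $e$ lies
in $H_{e'}$ for exactly one $e'\in L$. Taking $e$ at distance $1$ from $\m H$ gives (2).
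Repeating the argument with another point of $L$ in place of $e$ gives (1).
\end{proof}

The bound $T\le q^3$ in the next proof is that of \cite{HR}, and the number $q^2+1$ is a
known feature of the extremal case (compare \cite{Ba}). We derive both with the
Cauchy--Schwarz argument of Terwilliger \cite{Te}.

\begin{lem}\label{lem:finite}
If $\m H=\HH(q)$ and $\m S\ne\m H$ is finite, then $\Omega$ has a balanced ovoid.
\end{lem}
\begin{proof}
We may assume that $p$ has a neighbour $e\notin\m H$. Each of the $q^4$ points of
$H_e\cap\Omega$ has a common neighbour with $e$. These neighbours lie outside $\m H$ and
off the line $ep$, and they are distinct by Lemma \ref{lem:induced}. Hence $qT\ge q^4$.

Let $A$ be the collinearity matrix of $\m S$, and let $M=\big((-1/q)^{\dist(g,g')}\big)$.
Each row of $M$ sums to zero on each line, so $MA=-(T+1)M$. By distance-regularity $M$ is
a polynomial in $A$, so $M^2$ is a multiple of $M$. The diagonal shows that the multiple is
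positive. We may therefore regard the points as real vectors with Gram matrix $M$.

Let $g\in\Omega$, and let $p,a_i,b_i,g$ $(0\le i\le T)$ be the shortest paths in $\m S$.
For $i\ne j$ we have $\dist(a_i,a_j)=\dist(b_i,b_j)=2$ and $\dist(a_i,b_j)=3$. Thus
$U=\sum_i(a_i-b_i)$ and $W=p-g$ satisfy
\[ U\cdot U=\tfrac{2(T+1)(q+1)(q^2+T)}{q^3},\qquad
   U\cdot W=-\tfrac{2(T+1)(q+1)}{q^2},\qquad
   W\cdot W=\tfrac{2(q^3+1)}{q^3}. \]
The Cauchy--Schwarz inequality reduces to $T\le q^3$. So equality holds, and $U=-q(q+1)W$.

Let $g'\neq g$ be in the fibre of $g$. By Lemma \ref{lem:model}(2), $\dist(g,g')=2$ and
$g'$ is collinear with one $b_i$, hence opposite the others. If $N$ of the $a_i$ are at
distance $2$ from $g'$, then $g'\cdot U=-q(q+1)\,g'\cdot W$ reads
\[ \frac N{q^2}-\frac{q^3+1-N}{q^3}+\frac1q+1=\frac{(q+1)^2}{q^2}, \]
so $N=q^2+1$. This count includes all $q+1$ points $a_i$ in $\m H$, because $a$ in
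\eqref{eq:path} does not depend on $y$. Thus, of the $q(q^3-q)$ neighbours $e\notin\m H$
of $p$, exactly $q^3-q$ have $g\in H_e$ and exactly $q^2-q$ have $g,g'\in H_e$.

Let $n_e$ be the number of points of $H_e$ in a fixed fibre. By double counting, $n_e$ has
mean $q$ and $n_e(n_e-1)$ has mean $q^2-q$. The variance is zero, so $n_e=q$ for all $e$.
\end{proof}

\section{Ovoids in small split Cayley hexagons}\label{sec:ov}

Let $\psi$ be the canonical additive character of $\F_q$. For each of the $q+1$ directions
fix a vector $v$ and a vector $v'$ with $[v,v']=1$, and write
\[ x=rv+\xi v',\qquad \xi=[v,x],\qquad \eta=[v,y]. \]
For $u:\Omega\to\mathbb R$ put $\bar u(x,z)=\sum_yu(x,z,y)$ and
$u_v(x,z,\eta)=\sum_{[v,y]=\eta}u(x,z,y)-\bar u(x,z)/q$. Summing over the lines through
$y$ in $\F_q^2$ gives
\begin{equation}\label{eq:inv}
 u(x,z,y)=\frac{\bar u(x,z)}{q^2}+\frac1q\sum_vu_v(x,z,[v,y]).
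\end{equation}

\begin{lem}\label{lem:fourier}
Suppose that $u$ sums to zero on every line of $\Omega$.
\begin{enumerate}[$(1)$]
\item If $q=2$, then $u=\bar u/4$.
\item If $q=3$, then $u-\bar u/9$ is a function of $x$ and $y+zx$.
\item If $q=4$, then for each $v$ there are functions $\varphi_{\xi,c}:\F_4\to\mathbb R$
$(\xi\ne c)$, each with sum zero, such that $\sum_{\xi\ne c}\varphi_{\xi,c}=0$ for every
$c\in\F_4$ and
\[ u_v=\sum_{c\ne\xi}\varphi_{\xi,c}\big(\eta+(\xi+c)z+(\xi^2+\xi c+c^2)r\big). \]
\end{enumerate}
\end{lem}
\begin{proof}
For $\theta,c,d\in\F_q$ with $\theta\neq0$, put
\[ \lambda=\eta+(\xi+c)z+(d-c\xi-\xi^2)r,\qquad P(\xi)=d\xi-c\xi^2-\xi^3, \]
and $C_\xi=\sum_{r,z,y}u\,\psi(\theta\lambda)$. For fixed $\xi$, these numbers are the
Fourier coefficients of $u_v$ in $(r,z,\eta)$ at the characters involving $\eta$. Its other
coefficients are zero.

We use Lemma \ref{lem:model}(1). Along direction $v$, the triple $(r,z,\eta)$ changes by
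$t(1,-\xi,-\xi^2)$, so $\lambda$ changes by $t(d-2c\xi-3\xi^2)=tP'(\xi)$. Hence
$C_\varepsilon=0$ whenever $P'(\varepsilon)=0$. On a line of direction $v'+bv$ we have
$(r,z,\eta)=(r_0+b\xi,\,z_0+\xi r_0,\,\eta_0-\xi z_0)$, so $\lambda-bP(\xi)$ is constant.
Hence $\sum_\xi C_\xi\psi(-\theta bP(\xi))=0$ for all $b$, that is, the $C_\xi$ sum to zero
on each level set of $P$.

A root $\varepsilon$ of $P'$ exists, except possibly when $q=3$ and $c=0$. With
$\delta=c+3\varepsilon$ we have
\[ P(\varepsilon+s)-P(\varepsilon)=-s^2(s+\delta). \]
If $\delta\ne0$ or $q=2$, this is injective on the nonzero $s\in\F_q$, and so all $C_\xi$
vanish. With \eqref{eq:inv} this proves (1). For $q=3$ only $c=0$ remains, and (2) follows
from $\eta+\xi z=[v,y+zx]$. For $q=4$ only $\varepsilon=c$, $d=c^2$ remains. Then $C_c=0$
and $\sum_{\xi\ne c}C_\xi=0$, and Fourier inversion gives (3).
\end{proof}

\begin{lem}\label{lem:balanced}
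If $q\in\{2,4\}$, then $\Omega$ has no balanced ovoid.
\end{lem}
\begin{proof}
Let $\chi$ be the characteristic function of a balanced ovoid. Lemma \ref{lem:fourier}
applies to $u=\chi-1/q$, and $\bar u=0$. For $q=2$ we get $u=0$, which is absurd. Let $q=4$.

\smallskip\noindent\emph{Step 1: an array for each direction.}
Fix $v$. The function $1+u_v$ counts points of the ovoid, so its values are nonnegative
integers. For fixed $\xi$ it has mean $1$, and the three linear forms in Lemma
\ref{lem:fourier}(3) are independent (Vandermonde). Therefore
$k_{\xi,c}=\varphi_{\xi,c}-\min\varphi_{\xi,c}$ has nonnegative integer values, and the
\emph{weights} $m_{\xi,c}=\sum_sk_{\xi,c}(s)$ satisfy
$1=\min(1+u_v)+\frac14\sum_cm_{\xi,c}$. View the $k_{\xi,c}$ as the off-diagonal entries of
a $4\times4$ array. Then \emph{each row $\xi$ has total weight $0$ or $4$, and the entries
of each column $c$ add up to a constant function.}

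\smallskip\noindent\emph{Step 2: Parseval's identity.}
Put $\hat k(\theta)=\sum_sk(s)\psi(\theta s)$ and, for $t\in\F_4^*$,
\[ E_v(\xi,t)=\sum_{c\ne\xi}\hat k_{\xi,c}\big(t/(\xi+c)\big)^2. \]
Fix $x$. By \eqref{eq:inv} and Lemma \ref{lem:fourier}(3) we have $\sum_zu=0$, so for each
$y$ the ovoid has exactly one point $(x,G(y),y)$. The function $\psi(tG(y))$ has sum zero,
because the ovoid is balanced. For $\theta\neq0$,
\[ \sum_y\psi\big(tG(y)+\theta[v,y]\big)=\sum_{z,\eta}u_v\,\psi(tz+\theta\eta)
   =\pm4\,\hat k_{\xi,\,\xi+t/\theta}(\theta). \]
Parseval's identity gives $\sum_vE_v([v,x],t)=16$ for every $x$. Sum this over a line
$[v,x]=\xi$. The other four directions contribute an amount independent of $\xi$, so
\emph{$E_v(\xi,t)$ does not depend on $\xi$}. The same then holds for
\[ e_v=\sum_{t\neq0}E_v(\xi,t)=\sum_{c\neq\xi}\Big(4\sum_sk_{\xi,c}(s)^2-m_{\xi,c}^2\Big),
   \qquad\text{and}\qquad \sum_ve_v=48. \]

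\smallskip\noindent\emph{Step 3: no array has an entry of weight $4$ in every row.}
Otherwise there are just four nonzero entries. None is alone in its column, so some column
has exactly two, say $k=k_{\xi,c}$ and $k'=k_{\xi',c}$. Then $\hat k'=-\hat k$ on $\F_4^*$,
and Step 2 gives $\hat k(t/(\xi+c))^2=\hat k(t/(\xi'+c))^2$ for all $t\ne0$. So $\hat k^2$
is constant on $\F_4^*$. The values of $k$ are $(2,1,1,0)$, $(2,2,0,0)$, $(3,1,0,0)$ or
$(4,0,0,0)$ in some order, with $e_v=8$, $16$, $24$ or $48$. Only $48$ is three times a
square. So $k$ and $k'$ are each supported on one point, and $k+k'$ is not constant, a
contradiction.

\smallskip\noindent\emph{Step 4: either $e_v\le8$, or $e_v=10$ and all rows have weights
$2,1,1$.}
Assume $e_v>8$. If all values of all entries are $0$ or $1$, then
$e_v=16-\sum_cm_{\xi,c}^2$ in every row, and the claim follows. Otherwise some column has
total weight $8$ or $12$, so it has weights $3,3,2$ or contains a weight $4$.

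The first case is impossible: $e_v\equiv-\sum_cm_{\xi,c}^2\pmod 8$, and this sum is $10$
for a row with a weight $3$, but $6$ or $8$ for a row with a weight $2$. In the second case
the entry $k$ of weight $4$ is supported on at most two points, as $e_v\ne8$. Then
$|\hat k(\theta)|=4$ for some $\theta\ne0$, so $E_v(\xi,t)=16$ for some $t$ and all $\xi$.
Since $E_v(\xi,t)\le\sum_cm_{\xi,c}^2$, every row contains a weight $4$, against Step 3.

\smallskip\noindent\emph{Step 5: the contradiction.}
As $\sum e_v=48$, four directions have $e_v=10$ and the fifth, $v_0$, has $e_{v_0}=8$. Fix
$x$, and for $\ell\in\F_4^2$ let $N(\ell)$ count the $y$ with $G(y)=[\ell,y]$. Put $m(0)=0$,
and $m(\ell)=m_{\xi,\xi+\tau}$ for $\ell=v/\tau$, taken in the array of $v$. We have
$N(0)=4$, and $N(v/\tau)=4+\sum_zu_v(x,z,\tau z)=4+4\varphi_{\xi,\xi+\tau}(s)$ for some $s$.
As $\varphi=k-m/4$, we get $N(\ell)\equiv-m(\ell)\pmod4$.

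The sum of $N$ over a line $\ell_0+\F_4\ell_1$ counts the twelve $y$ with $[\ell_1,y]\ne0$
once and each other $y$ zero or four times. So $m$ sums to $0$ modulo $4$ on every line of
$\F_4^2$. Outside $\F_4v_0$ its values are $1$ and $2$. Hence it is constant on each of the
three other lines parallel to $\F_4v_0$, and the constants are $2,1,1$. The lines not
parallel to $\F_4v_0$ now show that $4$ divides $m$ on $\F_4v_0$. As $x$ was arbitrary and
$e_{v_0}\ne0$, every row for $v_0$ contains a weight $4$, against Step 3.
\end{proof}

The next lemma is in the spirit of Butler's theorem \cite{Bu} that two ovoids of $W(q)$,
$q$ even, meet in an odd number of points. It starts from the two-weight property of
$1$-ovoids used in \cite{DV}. The numbers $8$, $7$ and $6$ in the proof are the dimensions
of the spin, orthogonal and symplectic representations.

\begin{lem}\label{lem:partition}
If $q\in\{2,4\}$, then the points of $\HH(q)$ have no partition into $1$-ovoids.
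\end{lem}
\begin{proof}
Write $q=2^h$ and let $V=\F_q^6$, with its symplectic form $B$. Let $\Lambda$ be the group
of functions $f:V\to\mathbb Z$ such that
\[ \sum_{b\in V}f(b)\psi(B(a,b))=q^3f(a)\qquad\text{for all }a\in V. \]
It contains the characteristic function $\chi_\pi$ of each totally isotropic
$3$-dimensional subspace $\pi$. A $1$-ovoid $O$ has $q^3+q^2+1$ or $q^3+1$ points orthogonal
to a given point, according as that point is in $O$ or not. So $\Lambda$ also contains the
function $f_O$ that is $q^2-q+1$ at $0$, is $1$ on the vectors representing points of $O$,
and is $0$ elsewhere. We study the form $\beta(f,f')=\sum_Vff' \bmod 2$ on the
$\F_2$-space $E=\Lambda/\operatorname{rad}\beta$.

First, $\dim E\le8^h$. Regard $V$ as $\F_2^{6h}$, with a symplectic basis for
$\operatorname{Tr}B$, and write $f(W)=\sum_{b\in W}f(b)$. For $f\in\Lambda$ and an
$\F_2$-subspace $W$, summing the defining equation over $W^\perp$ gives
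$f(W)=|W|q^{-3}f(W^\perp)$. The coefficient of $\prod_{i\in I}b_i$ in the Boolean
polynomial $f\bmod2$ is $f(W_I)$, where $W_I$ is the coordinate subspace. It is even for
$|I|>3h$. Taking the top coefficient of $ff'$, we find
\[ \beta(f,f')=\sum_{|I|=3h}f(W_I)f'(W_{I^c}) \bmod 2. \]
The terms for $W_I$ and $W_I^\perp$ are equal, so only the $8^h$ terms with
$W_I=W_I^\perp$ remain. This proves the bound.

Let $X\le E$ be spanned by the $\chi_{\pi_g}$, $g\in\Omega$. The planes $\pi_g$ and
$\pi_{g'}$ are disjoint exactly when $g$ and $g'$ are opposite. So
$\beta(\chi_{\pi_g},\chi_{\pi_{g'}})=B(g,g')^{q-1}=\prod_{i<h}B(g,g')^{2^i}$, and $\beta$
has rank at most $6^h$ on $X$.

Next, $\dim X\ge7^h$. By \eqref{eq:path}, in the coordinates
$(X_0,x_1,x_2\mid X_4,y_2,y_1)$ the plane $\pi_g$ is the row space of $(I\mid A)$, where
\[ A=\begin{pmatrix} z^2&y_2+x_2z&y_1+x_1z\\ y_2+x_2z&x_2^2&x_1x_2+z\\
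   y_1+x_1z&x_1x_2+z&x_1^2\end{pmatrix}. \]
Its $\beta$-product with the row space of $(I\mid D)$, $D=\operatorname{diag}(d_0,d_1,d_2)$,
is $\det(A+D)^{q-1}$. With $w=z^2+[x,y]$,
\[ \det(A+D)=w^2+(d_0+d_1d_2)z^2+d_1y_1^2+d_2y_2^2+d_0d_1x_1^2+d_0d_2x_2^2+d_0d_1d_2. \]
As $D$ varies, the functions $g\mapsto\det(A+D)^{q-1}$ have the same $\F_q$-span as the
coefficients of the monomials in $d_0,d_1,d_2$. For $q=2$ these are the seven independent
functions $1,x_1,x_2,y_1,y_2,z,w$. For $q=4$ they are the $49$ products $YZ^2$ of these
seven functions, which are also independent. Indeed, the products without $w$ are distinct
monomials. For $Y\neq w$, the products $wY^2$, $Yw^2$ and $w^3$ contain the monomials
$x_1y_2Y^2$, $Yx_1^2y_2^2$ and $x_1^3y_2^3$, and each of these occurs in only one reduced
product. Hence $\dim X\ge7^h$.

Since $X$ and $X^\perp$ have the same radical, the rank of $\beta$ on $X^\perp$ is
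\[ \dim E-2\dim X+\operatorname{rank}(\beta|_X)\ \le\ 8^h-2\cdot7^h+6^h\ =\ q-2. \]
Now let $O_0,\dots,O_q$ be disjoint $1$-ovoids. Each meets $\pi_g$ in $1$ or $q+1$ points,
so the $q$ functions $f_{O_i}-f_{O_0}$, $i\ge1$, lie in $X^\perp$. Their Gram matrix is
$I+J$, where $J$ is the all-one matrix. It is its own inverse modulo $2$, so it has rank
$q$, a contradiction.
\end{proof}

\begin{lem}\label{lem:three}
The configuration of Lemma \ref{lem:infinite}$(2)$ does not exist in $\HH(3)$.
\end{lem}
\begin{proof}
Suppose that it does, with $\Gamma_3(p)=\Omega$. Use the coordinates $(w,z)$, where
\[ w=\big(x,\ y+zx+(x_1^2x_2,-x_1x_2^2)\big)\in\F_3^4. \]
The lines of $\Omega$ become $\{(w+te_v,\,z+t[x,v]):t\in\F_3\}$, where
$e_v=(v_1,v_2,v_1^2v_2,-v_1v_2^2)$. The vectors $e_v$ of the four directions form a basis.
We note that every permutation of $\F_3$ is affine, and that a function $\F_3^2\to\F_3$
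is affine if it is so on all lines of three directions.

\smallskip\noindent\emph{Step 1: $O'$ is given by an affine equation $\ell(w)=0$.}
Let $n(x,z)$ count the points of $O'$ in a fibre. It sums to $9$ on each set
$\{(x+tv,z+t[x,v]):t\in\F_3\}$. So $\sum_zn(x,z)$ sums to $27$ on each line of $\F_3^2$, and
therefore equals $9$ for all $x$. By Lemma \ref{lem:fourier}(2), for fixed $x$ the
characteristic function of $O'$ is a function of $z$ plus a function of $w$. It takes only
two values, so one summand is constant.

Suppose that it depends on $z$ for some $x$. Then $n(x,\cdot)$ is $9$ at one value
$\gamma(x)$ and $0$ elsewhere. The above sets through $(x,\gamma(x))$ show that
$n(x',\cdot)$ has a zero for every $x'$, so the same holds for every $x'$. Each map
$t\mapsto\gamma(x+tv)-t[x,v]$ is then a permutation. Hence $\gamma$ is affine, say
$\gamma(x)=\gamma_0+[x_0,x]$. But for $x=x_0$ that map is constant, a contradiction.

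So $O'$ is given by a subset of $\F_3^4$ meeting every line parallel to a basis vector
$e_v$ once. This is the graph of a function of three variables which is a permutation in
each. Its partial derivatives are multilinear and nowhere zero, hence constant. This proves
Step 1.

Choose the direction vectors $v_1,\dots,v_4$ so that each $e_i=e_{v_i}$ increases $\ell$ by
$1$. The function $\ell$ does not depend on $x$ alone, since every linear form in $x$
vanishes on some $v_i$. So exactly one of the translations $f_i=\pm(0,v_i)$ preserves
$\ell$, say $f_4$. Choose the signs so that $f_1,f_2,f_3$ decrease $\ell$ by $1$. By Lemma
\ref{lem:model}(2), translating a line of direction $v_i$ by $f_i$ preserves its end.

\smallskip\noindent\emph{Step 2: one of the three $1$-ovoids, $O$, has exactly one point
$(w,z)$ for each $w$ with $\ell(w)\ne0$.}
For any of the three, let $\mu(w)$ count its points $(w,z)$, so that $\mu=0$ where
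$\ell=0$. The $1$-ovoid contains no neighbour of $p$. By Lemma \ref{lem:model}(3) it
therefore contains the end of exactly one of the three lines over $w+\F_3e_i$. So
$\mu(w)+\mu(w+e_i)=2$ if $\ell(w)=1$. On the hyperplane $\ell=1$, the function $\mu$ is thus
invariant under all $e_i-e_j$, hence constant. The three constants lie in $\{0,1,2\}$ and
add up to $3$, so one of them is $1$.

\smallskip\noindent\emph{Step 3: $O\cap\Omega$ is invariant under $f_4$.}
Put $u(w,z)=\chi_O(w+f_4,z)-\chi_O(w,z)$. Then $\sum_zu(w,z)=0$, $u$ vanishes where
$\ell=0$, and $u$ sums to zero on lines of direction $v_4$. Fix $i\le3$ and $w_0=(x_0,*)$
with $\ell(w_0)=0$. For $w=w_0+re_i+se_4+jf_i$ we have $\ell(w)=r+s-j$. Put
\[ \kappa=[v_i,v_4],\qquad \zeta=z-r[x_0,v_i]-s[x_0,v_4]+\kappa rs. \]
Then $\zeta$ is constant along direction $v_i$, and $\zeta+\kappa rs$ is constant along
direction $v_4$. The sum $S(s,\zeta)$ of $u$ on a line of direction $v_i$ is independent of
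$j$, since it is determined by ends.

Fix $j$ and $\zeta_0$, and consider the nine points with $\zeta=\zeta_0-\kappa s(s+j)$. For
each $r$, the two with $\ell\ne0$ have $s=j-r\pm1$. They lie on a common line of direction
$v_4$, so their $u$-values cancel. Thus $S$ sums to zero on these nine parabolas, and also
on the three sets $s=\text{const}$. These twelve sets are the lines of an affine plane, so
$S=0$. Hence $u$ sums to zero on all lines. As $\bar u=0$, Lemma \ref{lem:fourier}(2) shows
that $u$ depends only on $w$, and so $u=0$.

\smallskip\noindent\emph{Step 4: the contradiction.}
By Steps 2 and 3, $O$ is given by $z=\alpha(x)$ on $\ell=1$ and by $z=\beta(x)$ on
$\ell=-1$. Let $\ell(w)=0$ and $v=v_i$ with $i\le3$. Label the three lines over
$w+\F_3e_i$ by their $z$-coordinate at $w$. The two that meet $O\cap\Omega$ have distinct
labels
\begin{equation}\label{eq:distinct}
 \alpha(x+v)-[x,v]\ \ne\ \beta(x-v)+[x,v].
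\end{equation}
The third has label $-\alpha(x+v)-\beta(x-v)$ and has its end in $O$. So does its translate
by $f_i$, whose label at $w+f_i+e_i$ is larger by $[x,v]$. Therefore
\begin{equation}\label{eq:shift}
 \alpha(x-v)+\beta(x)=\alpha(x+v)+\beta(x-v)-[x,v].
\end{equation}
Put $\sigma=\alpha+\beta$. Subtracting \eqref{eq:shift} at $x-v$ from \eqref{eq:shift} at
$x$ gives $\sigma(x-v)+\sigma(x)+\sigma(x+v)=0$. So $\sigma$ is affine in three directions,
and $\sigma(x)=\sigma_0+[x^*,x]$ for some $x^*$. Eliminating $\beta(x-v)$ from
\eqref{eq:distinct} by means of \eqref{eq:shift} at $x-v$, we obtain
\[ \sigma(x)+\alpha(x)+[x+x^*,v_i]\ne0\qquad\text{for all $x$ and } i=1,2,3. \]
After renumbering, $v_1+v_2=\pm v_3$. For $x=v_3-x^*$ the three brackets then take all
values in $\F_3$, a contradiction.
\end{proof}

The last lemma is due to Frohardt and Johnson \cite{FJ}. Our coordinates give a short proof.

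\begin{lem}\label{lem:two}
$\HH(2)^D$ has no $1$-ovoid.
\end{lem}
\begin{proof}
Let $\Sigma$ be a set of lines partitioning the points of $\HH(2)$. We may assume that it
contains the line through $p$ and $(0;0,0,v_0;0)$, where $v_0=(1,1)$.

Take $v=(1,0)$ in \eqref{eq:path}. The point $a$ is determined by $x_2$, and the two lines
$am$ through it are distinguished by $y_2+x_1x_2$. Exactly one of them is in $\Sigma$. If
$am\notin\Sigma$, then exactly one of the two lines with end $m$ is in $\Sigma$. So each
fibre has exactly one point whose $\Sigma$-line has direction $(1,0)$, and it satisfies
$y_2=x_1x_2+\alpha(x_2)$ for some function $\alpha$. Likewise exactly one point has
direction $(0,1)$, and it satisfies $y_1=x_1x_2+\beta(x_1)$.

The other two points have direction $v_0$. They do not differ by $v_0$, by Lemma
\ref{lem:model}(2). So they form the pair $y_2=x_1x_2+\alpha(x_2)+1$ or the pair
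$y_1=x_1x_2+\beta(x_1)+1$. Their $\Sigma$-lines translate this pair by $(x_1+x_2)x+zv_0$
onto the corresponding pair in the fibre over $(x+v_0,z+x_1+x_2)$. In the two cases this
gives
\[ x_1+x_1x_2+z=1+\alpha(0)+\alpha(1)\qquad\text{or}\qquad
   x_2+x_1x_2+z=1+\beta(0)+\beta(1). \]
Both fail for $x=(\alpha(0)+\alpha(1),\,\beta(0)+\beta(1))$ and $z=x_1x_2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Suppose that $\m S$ is infinite. If $\m H$ is $\HH(2)$ or $\HH(4)$, then Lemma
\ref{lem:infinite}(1) contradicts Lemma \ref{lem:partition}. If $\m H$ is $\HH(2)^D$ or
$\HH(4)^D$, then it contradicts Lemma \ref{lem:two} or Theorem \ref{thm:BI}, respectively.
If $\m H$ is $\HH(3)\cong\HH(3)^D$, then Lemma \ref{lem:infinite}(2) contradicts Lemma
\ref{lem:three}. This proves (1).

Now let $\m H$ be $\HH(2)$ or $\HH(4)$. We have just seen that $\m S$ is finite. If
$\m S\ne\m H$, then Lemma \ref{lem:finite} gives a balanced ovoid, contrary to Lemma
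\ref{lem:balanced}. This proves (2). \qed

\section{Further questions}

\begin{enumerate}[$(1)$]
\item Can one show by hand that $\HH(4)^D$ has no partition into five $1$-ovoids? This
statement is weaker than Theorem \ref{thm:BI}, and by Lemma \ref{lem:infinite} it would
remove the last use of a computer.
\item Does $\Omega$ have a balanced ovoid for some $q$ not divisible by $3$? If not, then by
Lemma \ref{lem:finite} no such $\HH(q)$ is a proper full subhexagon of a finite hexagon.
\end{enumerate}

\end{document}
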